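\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,stmaryrd,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\UU}{\mathcal U}
\newcommand{\II}{\mathbb I}
\newcommand{\TT}{\mathbb T}
\newcommand{\two}{\mathbf 2}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\defeq}{\mathrel{:\equiv}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\f}[1]{\mathsf{#1}}
\newcommand{\Prop}{\f{Prop}}
\newcommand{\PA}{\f{PA}}
\newcommand{\WEM}{\f{WEM}}
\newcommand{\Nf}{\f{Nf}}
\newcommand{\Poly}{\f{Poly}}
\newcommand{\Mod}{\f{Mod}}
\newcommand{\ev}{\f{ev}}
\newcommand{\id}{\f{id}}
\newcommand{\inl}{\f{inl}}
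\newcommand{\inr}{\f{inr}}
\newcommand{\refl}{\f{refl}}

\title{The Parametricity Axiom: Full Completeness and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lord's \emph{parametricity axiom} says that every function from a univalent universe to one of its elements is constant.
Lord has raised the question whether this single axiom of homotopy type theory yields relational parametricity, and Aberl\'e has proposed a precise way in which it should.
We settle both points.

The axiom is equivalent to relational parametricity for \emph{hereditary Harrop types}, a class that contains the simple types of every order and allows infinitary, untruncated branching.
It implies a stronger statement: the type of polymorphic functions of such a type is equivalent to the type of its normal $\lambda$-terms.
Adequacy of higher-order abstract syntax is a special case.

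For general dependent types, the answer is negative.
We exhibit a polymorphic function in an $\infty$-topos model of the axiom which does not preserve relations.
We also show that the axiom refutes the proposed identification of relational homomorphisms with sections over collages.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The literature offers several ways of saying that a polymorphic function treats all types alike.
The oldest is meta-theoretic.
Reynolds's abstraction theorem~\cite{Rey} states that every closed term preserves relations, and is proved by induction on the term.
It tells us nothing about a polymorphic function that is only given as a variable.
A second approach makes the theorem available for such variables by building a new type theory, with additional judgments or primitive operations~\cite{BCM,NVD,CH,ACKS}.

This paper is about a third approach, which leaves the rules of homotopy type theory (HoTT) unchanged.
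For a univalent universe $\UU$, Lord~\cite{Lord25,Lord26} proposes the following axiom:
\begin{equation}\tag{$\PA$}
 \text{for every $A:\UU$, the map $\f{const}:A\to(\UU\to A)$ is an equivalence.}
\end{equation}
Although it does not mention relations, it implies naturality statements and the uniqueness of various polymorphic operations.
Aberl\'e~\cite{Ab26} has used it to define semisimplicial types.

The basic method is interpolation.
A function $f:X\to Y$ gives a family of types indexed by propositions, its \emph{collage}, which is $X$ at $\top$ and $Y$ at $\bot$.
If a structure on $X$ and a structure on $Y$ are the ends of a section over the collage, then $\PA$ forces every polymorphic function to behave compatibly on the two.
For first-order operations, such a section is the same as a proof that $f$ is a homomorphism.
Now consider the type
\begin{equation}\label{eq:example}
 \Pi(X:\UU).\,((X\to X)\to X)\to X.
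\end{equation}
To interpolate between an operation $(X\to X)\to X$ and an operation $(Y\to Y)\to Y$, we must say what happens to an endofunction of an intermediate type.
Such a function need not determine an endofunction of either $X$ or $Y$.
This leaves two questions.
\begin{enumerate}
 \item\label{q:one} Does $\PA$ imply that every polymorphic function preserves relations?
 \item\label{q:two} For structures built from $\Pi$, $\Sigma$, identity types and small constant types, are the sections over the collage of $f$ given by the relational interpretation at the graph of $f$?
\end{enumerate}
The possibility in question~\ref{q:one} is raised by Lord~\cite[\S6.2]{Lord26}.
A positive answer to question~\ref{q:two} is stated as an expectation, and left unproved, by Aberl\'e~\cite[end of \S3.4]{Ab26}.

We show that both answers are negative.
For question~\ref{q:two}, the expected statement contradicts $\PA$ (Theorem~\ref{thm:collage}).
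For question~\ref{q:one}, there is a model of $\PA$ that contains a non-parametric polymorphic function (Theorem~\ref{thm:independent}).

The collage method fails even for simple types.
Nevertheless, for simple types and for the larger class of hereditary Harrop types, $\PA$ gives more than question~\ref{q:one} asks for.
Every polymorphic function is the value of a normal term, and the type of such terms for a given function is contractible (Theorem~\ref{thm:main}).
For example, \eqref{eq:example} is equivalent to the set of terms
\[
 \lambda F.\,F(\lambda x_1.\,\cdots F(\lambda x_n.\,x_j)\cdots),\qquad 1\le j\le n.
\]
This is one internal theorem, which quantifies over codes for types.
It follows that $\PA$ is equivalent to relational parametricity for this class (Theorem~\ref{thm:equivalent}).

\subsection{Context and related work}

The closest results are those of Lord and Aberl\'e.
Lord derives automatic naturality and the uniqueness of polymorphic $k$-fold composition, and constructs models of the axiom.
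Our references to~\cite{Lord26} follow the account in~\cite[\S\S3.3--3.4]{Ab26}, and we prove everything that we need from it.
Aberl\'e verifies the statement of question~\ref{q:two} for points, binary operations, composition laws, and the coherence cells of $\infty$-semicategories.
We know of no earlier derivation from $\PA$ of definability at all simple types.

Characterising $\lambda$-definability by uniformity conditions goes back to Plotkin~\cite{Plo} and Jung and Tiuryn~\cite{JT}, who use Kripke logical relations.
Atkey~\cite{Atk} proves adequacy of higher-order abstract syntax from Kripke parametricity.
Our proof first extracts a head variable and then shows that repeated extraction terminates.
This architecture is familiar from the full completeness proofs of Abramsky~\cite{Abr} and of Abramsky and Lenisa~\cite{AL}; our contribution is to derive both steps from $\PA$, as equivalences of untruncated types.
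The class of types, and its normal forms, are a proof-relevant version of the hereditary Harrop formulas and uniform proofs of Miller, Nadathur, Pfenning and Scedrov~\cite{MNPS}.
The construction in Lemma~\ref{lem:algebras} is the one used to show that types of mathematical structures are injective~\cite{Esc,dJE}.

Function types are also the reason why Cavallo and Harper~\cite{CH} use an affine interval for internal parametricity.
Our counterexamples adapt two classical facts to the present setting.
The Booleans form a $\neg\neg$-sheaf only if weak excluded middle holds~\cite{Joh}, and the faces of a simplex form a Kripke frame for the Kreisel--Putnam axiom~\cite{KP}, as is known from Medvedev's logic.

\subsection{Outline}

Section~\ref{sec:axiom} fixes the setting and describes a model.
Section~\ref{sec:tools} introduces hereditary Harrop types and the lemmas we use to study them.
Full completeness and its consequences are proved in Section~\ref{sec:complete}.
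The two counterexamples are in Section~\ref{sec:failure}, which can be read directly after Section~\ref{sec:axiom}.
Section~\ref{sec:conclusions} lists what remains open.

\section{The parametricity axiom}\label{sec:axiom}

\subsection{Setting}

We use the notation of the HoTT book~\cite{HoTT} and assume function extensionality.
We fix a univalent universe $\UU$ closed under $\zero$, $\one$, $+$, $\mathbb N$, $\Sigma$, $\Pi$, identity types and W-types, and call its elements \emph{small}.
The universe may be in the style of Tarski, and we suppress its decoding function.
Larger universes with the same closure properties are available, but $\PA$ is never assumed for them.
All existence statements are untruncated.
We write $\Prop$ for the type of propositions in $\UU$, and
\[
 \WEM\defeq\Pi(q:\Prop).\,\neg q+\neg\neg q
\]
for weak excluded middle.

\begin{definition}[$\UU$-connected type]
A type $A$ is \emph{$\Theta$-null} if the map $\f{const}:A\to(\Theta\to A)$ is an equivalence.
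A possibly large type $\Theta$ is \emph{$\UU$-connected} if every small type is $\Theta$-null.
\end{definition}

Thus $\PA$ says that $\UU$ is $\UU$-connected.
The following criterion means that no higher coherence has to be checked.

\begin{lemma}\label{lem:pointed}
Let $\theta_0:\Theta$.
If every function $g$ from $\Theta$ to a small type satisfies $\Pi\theta.\,g(\theta)=g(\theta_0)$, then $\Theta$ is $\UU$-connected.
\end{lemma}
\begin{proof}
Evaluation at $\theta_0$ is a left inverse of $\f{const}$, and by assumption also a right inverse.
\end{proof}

\begin{lemma}[Lord; see {\cite[Lemma 3.6]{Ab26}}]\label{lem:prop}
Assume $\PA$.
Every function $g$ from $\Prop$ to a small type satisfies $g(\top)=g(\bot)$.
In particular, $\WEM$ is false.
\end{lemma}
\begin{proof}
The function $X\mapsto g(\f{isContr}(X))$ takes the same value at $\one$ and $\zero$.
A proof of $\WEM$ would give a function $\Prop\to\two$ separating $\top$ from $\bot$.
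\end{proof}

\subsection{The relational interpretation}

Consider a type expression $A(X)$ built from type variables $X$, small constant types, $\Pi$, $\Sigma$ and identity types.
Given two values $X_1,X_0$ for each variable and a relation $R:X_1\to X_0\to\UU$ between them, the \emph{relational interpretation}~\cite{Rey,BJP} is a relation between $A(X_1)$ and $A(X_0)$.
It is determined as follows.
\begin{itemize}
 \item A constant type is related to itself by its identity type.
 \item Pairs are related componentwise.
 \item Functions are related if they send related arguments to related results.
 \item Given witnesses $x_R$ and $y_R$ relating $x_1$ to $x_0$ and $y_1$ to $y_0$, two paths $x_1=y_1$ and $x_0=y_0$ are related if transporting $x_R$ along them gives $y_R$.
\end{itemize}
A function $f:\Pi X.\,A(X)$ is \emph{parametric} if $f(X_1)$ and $f(X_0)$ are related for all $X_1$, $X_0$ and $R$.
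\emph{Relational parametricity} for $A$ is the internal statement that every such $f$ is parametric.

\subsection{A model}

Let $\mathcal E$ be the $\infty$-topos of presheaves of spaces on the category of non-empty finite sets, with Yoneda embedding $y$.
By Shulman~\cite{Shu}, assuming enough inaccessible cardinals, $\mathcal E$ is presented by a model of type theory with univalent universes closed under the type formers listed above.

\begin{proposition}[Lord {\cite[Theorem 5.2.8]{Lord26}}]\label{prop:model}
The model $\mathcal E$ has a universe $\UU$ as above that satisfies $\PA$.
\end{proposition}
\begin{proof}
Let $\II$ be the presheaf represented by $\{0,1\}$, a set with two distinct points $0$ and $1$.
Let $\UU$ consist of the $\II$-null types of some univalent universe containing $\II$.
It is univalent because being null is a proposition.
Null types are closed under $\one$, $\Sigma$, identity types and arbitrary dependent products~\cite{RSS}.
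They include all propositions because $\II$ is inhabited.
A constant presheaf $A$ is null, since $A^\II(n)=A(n\times\{0,1\})$.
So $\two$ and $\mathbb N$ are null, and null types are closed under $+$.

A type $A$ is null exactly if, for every $a:A$, the type
\[
 P_A(a)\defeq\Sigma(\varphi:\II\to A).\,\varphi(0)=a
\]
is contractible.
If $A$ is null and $W$ is a W-type with labels in $A$, then $P_W(\f{sup}(a,h))\simeq\Pi b.\,P_W(h(b))$.
By induction, $W$ is null.

Finally, let $A:\UU$ and $g:\UU\to A$.
For $X:\UU$, the function $\II\to A$ given by $i\mapsto g((i=1)\to X)$ is constant.
Comparing its values at $1$ and $0$ gives $g(X)=g(\one)$.
Now apply Lemma~\ref{lem:pointed}.
\end{proof}

\section{Basic tools: algebras, Harrop types, and extensions}\label{sec:tools}

Until the end of Section~\ref{sec:complete}, we assume $\PA$ unless stated otherwise.
The definitions do not depend on it.

\subsection{Types of algebras}

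All our uses of the axiom go through a single lemma.
It concerns structures whose operations take values in the carrier, with no condition at all on their domains.

\begin{definition}[type of algebras]
Given $V,I:\UU$, a function $v:I\to V$, and any function $H:(V\to\UU)\to I\to\UU$, the associated \emph{type of algebras} is
\[
 \f{Alg}\defeq\Sigma(X:V\to\UU).\,\Pi(i:I).\,H(X,i)\to X(v(i)).
\]
\end{definition}

\begin{lemma}\label{lem:algebras}
Every type of algebras is $\UU$-connected.
\end{lemma}
\begin{proof}
Let $\theta\equiv(X,\gamma)$ be an algebra and $p:\Prop$.
Put $X^p(w)\defeq(p\to X(w))$.
For $u:p$, evaluation at $u$ is an equivalence $X^p(w)\to X(w)$.
Univalence gives a path $\varepsilon_u:X^p=X$ whose transport on each carrier is this evaluation.
Define an algebra $\theta^p\defeq(X^p,\gamma^p)$ by
\[
 \gamma^p_i(h)\defeq\lambda u.\,\gamma_i\big((\varepsilon_u)_*h\big).
\]
If $u:p$, then the transport of $\gamma^p$ along $\varepsilon_u$ sends $h:H(X,i)$ to
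\[
 \gamma^p_i\big((\varepsilon_u^{-1})_*h\big)(u)=\gamma_i(h).
\]
Hence $\theta^\top=\theta$.
On the other hand, all carriers of $\theta^\bot$ are contractible.
There is a contractible type of algebras with this property, so $\theta^\bot=\theta_0$, where $\theta_0$ is the algebra whose carriers are $\one$.

For any function $g$ from $\f{Alg}$ to a small type, Lemma~\ref{lem:prop} now gives
\[
 g(\theta)=g(\theta^\top)=g(\theta^\bot)=g(\theta_0).
\]
We conclude by Lemma~\ref{lem:pointed}.
\end{proof}

\begin{lemma}\label{lem:sigma}
Let $\Theta$ be $\UU$-connected, $C$ small, and $F$ a family over $\Theta\times C$.
Then the canonical map $\Sigma c.\,\Pi\theta.\,F(\theta,c)\to\Pi\theta.\,\Sigma c.\,F(\theta,c)$ is an equivalence.
\end{lemma}
\begin{proof}
The codomain is equivalent to $\Sigma(c:\Theta\to C).\,\Pi\theta.\,F(\theta,c(\theta))$.
The map is then reindexing along the equivalence $\f{const}$.
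\end{proof}

\subsection{Hereditary Harrop types}

Fix a small type $S$ of \emph{sorts}, and a small type $K$ with a family $B:K\to\UU$ of \emph{arities}.
None of these has to be a set.

\begin{definition}[goals and programs]
The large type of \emph{goals} is inductively generated by
\begin{itemize}
 \item $\f{at}(s)$, for $s:S$;
 \item $\f{sum}(C,G)$, for $C:\UU$ and a family of goals $G_c$ indexed by $c:C$;
 \item $\f{prod}(k,G)$, for $k:K$ and a family of goals $G_b$ indexed by $b:B(k)$;
 \item $\Gamma\Rightarrow G$, for a program $\Gamma$ and a goal $G$.
\end{itemize}
Here, a \emph{program} $\Gamma$ is a small type $I$ together with a \emph{clause} $(G_i,s_i)$, consisting of a goal and a sort, for each $i:I$.
The program $\Gamma,\Delta$ is indexed by the coproduct of the two index types.
A \emph{sequent} is a pair $(\Gamma;G)$.
\end{definition}

For $X:S\to\UU$, goals and programs denote small types:
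\begin{align*}
 \sem{\f{at}(s)}X&\defeq X(s), &
 \sem{\f{sum}(C,G)}X&\defeq\Sigma c.\,\sem{G_c}X,\\
 \sem{\Gamma\Rightarrow G}X&\defeq\sem\Gamma X\to\sem GX, &
 \sem{\f{prod}(k,G)}X&\defeq\Pi b.\,\sem{G_b}X,\\
 \sem\Gamma X&\defeq\Pi i.\,\sem{G_i}X\to X(s_i).
\end{align*}
We call the families $X\mapsto\sem GX$ \emph{hereditary Harrop types}.
Their characteristic restriction is that the result of every hypothesis is a type variable.
Sums and constant types may occur in goals, including the arguments of hypotheses.

\begin{remark}
The family $B$ serves only to keep a W-type in Section~\ref{sec:heights} small.
It is no restriction: for a goal with products over arbitrary small types, one can let $K$ be the small type of occurrences of products in it.
If $\zero$ is an arity, then $\one$ is a goal, and so is every small constant type $C\simeq\Sigma(c:C).\one$.
\end{remark}

A \emph{model} of $\Gamma$ is an element of
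\[
 \Mod(\Gamma)\defeq\Sigma(X:S\to\UU).\,\sem\Gamma X.
\]
This is a type of algebras, so it is $\UU$-connected.
The type of \emph{polymorphic functions} of a sequent is
\[
 \Poly(\Gamma;G)\defeq\Pi\big((X,\gamma):\Mod(\Gamma)\big).\,\sem GX.
\]

\subsection{Normal forms}

For each sequent $\sigma$, we define a small type of \emph{rules} $\rho$, and for each rule a small family of \emph{premises} $\sigma_{\rho,b}$, which are again sequents:
\[
\begin{array}{lll}
 \sigma & \text{rules} & \text{premises}\\ \hline
 (\Gamma;\f{at}(s)) & (i,e):\Sigma(i:I).\,s_i=s & (\Gamma;G_i)\\
 (\Gamma;\f{sum}(C,G)) & c:C & (\Gamma;G_c)\\
 (\Gamma;\f{prod}(k,G)) & \text{one} & (\Gamma;G_b)\text{ for each }b:B(k)\\
 (\Gamma;\Delta\Rightarrow G) & \text{one} & (\Gamma,\Delta;G).
\end{array}
\]

\begin{definition}[normal form]
The family $\Nf$ of \emph{normal forms} is the inductive family over sequents with constructor
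\[
 \big(\Sigma\rho.\,\Pi b.\,\Nf(\sigma_{\rho,b})\big)\to\Nf(\sigma).
\]
\end{definition}

As for any indexed W-type, the constructor is an equivalence.
The rules also act on polymorphic functions, through maps
\[
 \f{step}_\sigma:\big(\Sigma\rho.\,\Pi b.\,\Poly(\sigma_{\rho,b})\big)\to\Poly(\sigma).
\]
In the order of the table, and at a model $\theta\equiv(X,\gamma)$, they have the values
\[
 e_*\gamma_i(g(\theta)),\qquad (c,g(\theta)),\qquad \lambda b.\,g_b(\theta),\qquad \lambda\delta.\,g(X,[\gamma,\delta]).
\]
By recursion we obtain $\f{eval}_\sigma:\Nf(\sigma)\to\Poly(\sigma)$, with
\[
 \f{eval}(\rho,t)=\f{step}\big(\rho,\lambda b.\,\f{eval}(t_b)\big).
\]

\subsection{Extensions of models}

Goals are not functorial in $X$, but they do act on pairs of maps in opposite directions.
For maps of $S$-indexed families $a:X\to Y$ and $a':Y\to X$, we define
\[
 G(a,a'):\sem GX\to\sem GY\qquad\text{and}\qquad\Gamma(a,a'):\sem\Gamma X\to\sem\Gamma Y
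\]
by recursion.
On atoms we use $a$, on sums and products we act componentwise, and
\begin{align*}
 (\Gamma\Rightarrow G)(a,a')(h)&\defeq G(a,a')\circ h\circ\Gamma(a',a),\\
 \Gamma(a,a')(\gamma)_i&\defeq a\circ\gamma_i\circ G_i(a',a).
\end{align*}
By induction, $G(\id,\id)$ and $\Gamma(\id,\id)$ are equal to identity functions.

Let $\theta\equiv(X,\gamma)$ be a model of $\Gamma$.
A \emph{call} of sort $s$ is a clause of that sort together with an argument for it, and it can be evaluated:
\begin{gather*}
 N_\theta(s)\defeq\Sigma\big((i,e):\Sigma i.\,s_i=s\big).\,\sem{G_i}X,\\
 \ev_\theta:N_\theta\to X,\qquad\ev_\theta(i,e,x)\defeq e_*\gamma_i(x).
\end{gather*}

\begin{definition}[extension]
An \emph{extension} $\xi$ of $\theta$ consists of a family $Y:S\to\UU$ and maps
\[
 r:Y\to X,\qquad j:X\to Y,\qquad n:N_\theta\to Y,
\]
with homotopies $r\circ j\sim\id$ and $r\circ n\sim\ev_\theta$.
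It determines a model $\theta_\xi\defeq(Y,\delta)$ of $\Gamma$, where
\[
 \delta_i(x)\defeq n\big(i,\refl,G_i(r,j)(x)\big).
\]
\end{definition}

\begin{lemma}\label{lem:natural}
For every $g:\Poly(\Gamma;G)$ and every extension $\xi$ of $\theta$, we have
\[
 G(r,j)\big(g(\theta_\xi)\big)=g(\theta).
\]
\end{lemma}
\begin{proof}
Put $V\defeq\Sigma s.\,X(s)$.
By univalence, a pair $(Y,r)$ is equivalent to its family of fibres $F:V\to\UU$ \cite[Theorem 4.8.3]{HoTT}.
Under this equivalence, $j$ and its homotopy become an element of $F(s,x)$ for every $(s,x):V$.
Similarly, $n$ and its homotopy become an element of $F(s,\ev_\theta(\nu))$ for every call $\nu$ of sort $s$.
So the type of extensions of $\theta$ is equivalent to a type of algebras, with $H$ constantly $\one$.

The left-hand side of the claim is a function of $\xi$ with values in the small type $\sem GX$.
By Lemma~\ref{lem:algebras}, it is constant.
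At the extension $(X,\id,\id,\ev_\theta)$ we have $\theta_\xi=\theta$ by a path that is the identity on carriers, so its value there is $g(\theta)$.
\end{proof}

\section{Polymorphic functions are normal forms}\label{sec:complete}

\subsection{Motivation}

Let $f$ be an element of~\eqref{eq:example}, and let $F:(X\to X)\to X$.
We would like to observe the argument with which $f$ calls $F$.
To do so, we adjoin formal calls to $X$ and replace $F$ by an operation that only records its argument:
\[
 Y\defeq X+(X\to X),\qquad r\defeq[\id,F],\qquad F^+(h)\defeq\inr(r\circ h\circ\inl).
\]
Lemma~\ref{lem:natural} gives $r(f(Y,F^+))=f(X,F)$.
We will see that $f(Y,F^+)$ has the form $\inr(h)$, so that $f(X,F)=F(h)$.
Since $h$ was constructed uniformly from $X$ and $F$, it is a polymorphic function with one more argument, and we can repeat the process.
To see that this stops, evaluate at $X\defeq\mathbb N$ and $F(h)\defeq h(0)+1$: each round lowers the result by one.

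\subsection{Head decomposition}

We first show that if all operations of a model land in one summand, then so does every polymorphic function.

\begin{lemma}\label{lem:summand}
Let $f:\Poly(\Gamma;\f{at}(s))$.
Suppose we are given $Y_0,Y_1:S\to\UU$ and functions $d_i:\sem{G_i}(Y_0+Y_1)\to Y_1(s_i)$ for $i:I$.
Then the value of $f$ at the model $(Y_0+Y_1,\lambda i.\,\inr\circ d_i)$ has the form $\inr(z)$.
\end{lemma}
\begin{proof}
The triples $(Y_0,Y_1,d)$ form a type of algebras with $V\defeq S+S$.
By Lemma~\ref{lem:algebras}, the Boolean recording the summand in which the value lies does not depend on the triple.
For $Y_0\defeq\zero$ and $Y_1\defeq\one$, it is the right summand.
\end{proof}

\begin{proposition}\label{prop:step}
For every sequent $\sigma$, the map $\f{step}_\sigma$ is an equivalence.
\end{proposition}
\begin{proof}
For products, it exchanges two arguments.
For implications, it is currying along $\sem{\Gamma,\Delta}X\simeq\sem\Gamma X\times\sem\Delta X$.
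For sums, the claim is Lemma~\ref{lem:sigma} with $\Theta\defeq\Mod(\Gamma)$.

Let $\sigma\equiv(\Gamma;\f{at}(s))$.
Then $\f{step}_\sigma$ is the composite
\[
 \Sigma(i,e).\,\Poly(\Gamma;G_i)\longrightarrow\Pi\theta.\,N_\theta(s)\xrightarrow{\ E\ }\Poly(\Gamma;\f{at}(s)),
\]
where $E(\nu)(\theta)\defeq\ev_\theta(\nu(\theta))$.
The first map is an equivalence by Lemma~\ref{lem:sigma}.
We construct an inverse $D$ of $E$.

For a model $\theta\equiv(X,\gamma)$, consider the extension
\[
 Y\defeq X+N_\theta,\qquad r\defeq[\id,\ev_\theta],\qquad j\defeq\inl,\qquad n\defeq\inr,
\]
and write $\theta^+$ for the model it determines.
This model has the form considered in Lemma~\ref{lem:summand}.
For $f:\Poly(\Gamma;\f{at}(s))$, we therefore get $D(f)(\theta):N_\theta(s)$ with
\[
 \inr\big(D(f)(\theta)\big)=f(\theta^+).
\]
Applying $r$ to this equation and using Lemma~\ref{lem:natural} gives
\[
 E(D(f))(\theta)=r\big(f(\theta^+)\big)=f(\theta).
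\]

It remains to show $D(E(\nu))=\nu$.
Since the first map above is an equivalence, we may assume $\nu(\theta)\equiv(i,e,g(\theta))$ for some $g:\Poly(\Gamma;G_i)$.
By path induction, we may also assume $e\equiv\refl$.
The definition of the operations of $\theta^+$ and Lemma~\ref{lem:natural}, applied to $g$, give
\[
 E(\nu)(\theta^+)=\inr\big(i,\refl,G_i(r,j)(g(\theta^+))\big)=\inr\big(i,\refl,g(\theta)\big).
\]
Since $\inr$ is an embedding, $D(E(\nu))(\theta)=\nu(\theta)$.
\end{proof}

\subsection{Heights}\label{sec:heights}

Proposition~\ref{prop:step} lets us unfold a polymorphic function into a tree of rules.
To show that this tree is well-founded, we evaluate the function in a type of well-founded trees.

Let $\TT$ be the small W-type with constructors
\[
 \f{suc}:\TT\to\TT\qquad\text{and}\qquad\f{sup}_k:(B(k)\to\TT)\to\TT\quad(k:K).
\]
Write $t'\prec t$ if $t'$ is an immediate subtree of $t$.
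We also write $\TT$ for the constant family on $S$.
By recursion on goals, define $\f{ht}_G:\sem G\TT\to\TT$ and $\f{can}_\Gamma:\sem\Gamma\TT$ by
\begin{align*}
 \f{ht}_{\f{at}(s)}(t)&\defeq t,\\
 \f{ht}_{\f{sum}(C,G)}(c,x)&\defeq\f{suc}(\f{ht}_{G_c}(x)),\\
 \f{ht}_{\f{prod}(k,G)}(x)&\defeq\f{sup}_k(\lambda b.\,\f{ht}_{G_b}(x(b))),\\
 \f{ht}_{\Delta\Rightarrow G}(h)&\defeq\f{suc}(\f{ht}_G(h(\f{can}_\Delta))),\\
 (\f{can}_\Gamma)_i(x)&\defeq\f{suc}(\f{ht}_{G_i}(x)).
\end{align*}
The \emph{height} of $f:\Poly(\Gamma;G)$ is
\[
 |f|\defeq\f{ht}_G\big(f(\TT,\f{can}_\Gamma)\big).
\]

\begin{lemma}\label{lem:height}
For every rule $\rho$, every family $g$ of polymorphic functions of its premises, and every premise $b$, we have $|g_b|\prec|\f{step}(\rho,g)|$.
\end{lemma}
\begin{proof}
For a product, the height of $\f{step}(\rho,g)$ is $\f{sup}_k(\lambda b.\,|g_b|)$.
In the other three cases there is a single premise, and the height is $\f{suc}(|g|)$.
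For atoms, this uses that transport in a constant family is trivial.
For implications, it uses $[\f{can}_\Gamma,\f{can}_\Delta]=\f{can}_{\Gamma,\Delta}$.
\end{proof}

\begin{theorem}[full completeness]\label{thm:main}
Assume $\PA$.
For every sequent $\sigma$, the map $\f{eval}_\sigma:\Nf(\sigma)\to\Poly(\sigma)$ is an equivalence.
\end{theorem}
\begin{proof}
We show by induction on $t:\TT$ that, for every $\sigma$ and every $f:\Poly(\sigma)$ with $|f|=t$, the fibre of $\f{eval}_\sigma$ over $f$ is contractible.

By Proposition~\ref{prop:step}, we may assume $f\equiv\f{step}(\rho,g)$.
The constructor of $\Nf$ and the map $\f{step}_\sigma$ are equivalences.
They identify $\f{eval}_\sigma$ with the map
\[
 \Sigma\rho.\,\Pi b.\,\Nf(\sigma_{\rho,b})\longrightarrow\Sigma\rho.\,\Pi b.\,\Poly(\sigma_{\rho,b})
\]
that applies $\f{eval}$ in each component.
Its fibre over $(\rho,g)$ is equivalent to the product over $b$ of the fibres of $\f{eval}$ over $g_b$.
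Each factor is contractible by Lemma~\ref{lem:height} and the induction hypothesis.
\end{proof}

\subsection{Consequences}

For a family of relations $R_s:X_1(s)\to X_0(s)\to\UU$, the relational interpretation of goals and programs takes the following form:
\begin{align*}
 R_{\f{at}(s)}&\defeq R_s,\\
 R_{\f{sum}(C,G)}((c_1,x_1),(c_0,x_0))&\defeq\Sigma(e:c_1=c_0).\,R_{G_{c_0}}(e_*x_1,x_0),\\
 R_{\f{prod}(k,G)}(x_1,x_0)&\defeq\Pi b.\,R_{G_b}(x_1(b),x_0(b)),\\
 R_{\Delta\Rightarrow G}(h_1,h_0)&\defeq\Pi\delta_1\,\delta_0.\,R_\Delta(\delta_1,\delta_0)\to R_G(h_1\delta_1,h_0\delta_0),\\
 R_\Gamma(\gamma_1,\gamma_0)&\defeq\Pi i\,x_1\,x_0.\,R_{G_i}(x_1,x_0)\to R_{s_i}(\gamma_{1,i}x_1,\gamma_{0,i}x_0).
\end{align*}
An element $f:\Poly(\Gamma;G)$ is parametric if, for all such data, $R_\Gamma(\gamma_1,\gamma_0)$ implies $R_G(f(X_1,\gamma_1),f(X_0,\gamma_0))$.

\begin{theorem}\label{thm:equivalent}
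Without assuming $\PA$, the following are logically equivalent:
\begin{enumerate}[label=(\roman*)]
 \item $\PA$;
 \item for all sorts, arities and sequents, $\f{eval}$ is an equivalence;
 \item for all sorts, arities and sequents, every polymorphic function is parametric.
\end{enumerate}
\end{theorem}
\begin{proof}
That (i) implies (ii) is Theorem~\ref{thm:main}.

Given (ii), it suffices to show that $\f{eval}(t)$ is parametric, which we do by induction on $t$.
For the rule $(i,e)$, use path induction on $e$ and apply the $i$-th component of $R_\Gamma$ to the induction hypothesis.
For a sum, take $e\defeq\refl$.
For a product, argue pointwise.
For an implication, combine the witnesses of $R_\Gamma$ and $R_\Delta$ into a witness of $R_{\Gamma,\Delta}$.

Given (iii), regard $g:\UU\to A$ as a polymorphic function with one sort, the empty program, and the constant goal $A$.
Parametricity at the empty relation between $X$ and $\one$ gives $g(X)=g(\one)$.
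So $\PA$ holds by Lemma~\ref{lem:pointed}.
\end{proof}

\begin{corollary}[simple types]\label{cor:simple}
For every simple type $A$ in variables $X_1,\ldots,X_m$, the type
\[
 \Pi(X_1,\ldots,X_m:\UU).\,A(X_1,\ldots,X_m)
\]
is equivalent, by evaluation, to the set of closed $\beta$-normal $\eta$-long terms of type $A$.
In particular, it is a set with decidable equality.
\end{corollary}
\begin{proof}
Take $S\defeq\f{Fin}_m$, $K\defeq\mathbb N$ and $B\defeq\f{Fin}$.
To $A\equiv A_1\to\cdots\to A_n\to X_s$ we associate a goal and a clause, recursively.
The goal is $\Delta\Rightarrow\f{at}(s)$, where $\Delta$ consists of the clauses of the $A_l$.
The clause has sort $s$, and its goal is the product of the goals of the $A_l$.
Both denote $A$ up to currying.
A normal form then consists of a block of abstractions, a head variable of the correct sort, and normal forms for all its arguments.
This is the inductive definition of $\beta$-normal $\eta$-long terms, so Theorem~\ref{thm:main} applies with the empty program.
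\end{proof}

The statement that these types are sets is a coherence theorem.
Any two identifications between polymorphic simply typed functions agree, even though the variables range over untruncated types.

As a second application, let $\Lambda_0$ be the set of closed untyped $\lambda$-terms in de Bruijn notation.
For $V:\UU$, let $\f{Tm}(V)$ be the inductive type with constructors
\begin{gather*}
 \f{var}:V\to\f{Tm}(V),\qquad\f{app}:\f{Tm}(V)\to\f{Tm}(V)\to\f{Tm}(V),\\
 \f{lam}:(V\to\f{Tm}(V))\to\f{Tm}(V).
\end{gather*}
This is the parametric higher-order abstract syntax of Chlipala~\cite{Chl}, who postulates that its polymorphic elements are well formed.

\begin{corollary}[higher-order abstract syntax]
There are equivalences
\[
 \Big(\Pi X.\,(X\to X\to X)\to((X\to X)\to X)\to X\Big)\ \simeq\ \Lambda_0\ \simeq\ \Pi V.\,\f{Tm}(V).
\]
\end{corollary}
\begin{proof}
For the left-hand type, a normal term of type $X$ is a bound variable, the first operation applied to two terms, or the second operation applied to a term with one more variable.
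The first equivalence is thus an instance of Corollary~\ref{cor:simple}.

For the second, fix $V$ and apply Theorem~\ref{thm:main} with one sort, treating $V$ as a constant type and as an arity.
The program has a nullary clause for each $v:V$, a binary clause, and a clause of arity $V$.
Its normal forms of atomic type are the elements of $\f{Tm}(V)$, so
\[
 \f{Tm}(V)\simeq\Pi X.\,(V\to X)\to(X\to X\to X)\to((V\to X)\to X)\to X.
\]
Now quantify over $V$ and apply Corollary~\ref{cor:simple} with two variables.
The normal terms of type $V$ are the bound variables, so the closed normal terms again form $\Lambda_0$.
\end{proof}

\section{The failure of relational parametricity}\label{sec:failure}

\subsection{Sections over collages}

We recall the definitions behind question~\ref{q:two} from~\cite[Definitions 3.1 and 3.3]{Ab26}.
The \emph{collage} of $f:X\to Y$ is the family
\[
 \f{Gl}_f(p)\defeq\Sigma(y:Y).\,p\to\f{fib}_f(y)\qquad(p:\Prop).
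\]
There are canonical equivalences $\f{Gl}_f(\top)\simeq X$ and $\f{Gl}_f(\bot)\simeq Y$.
For a family $\mathcal S$ over $\UU$ and elements $s:\mathcal S(X)$ and $t:\mathcal S(Y)$, the type $\f{Hom}_{\mathcal S}(f;s,t)$ consists of a section $\varphi:\Pi p.\,\mathcal S(\f{Gl}_f(p))$ together with identifications of $\varphi_\top$ with $s$ and of $\varphi_\bot$ with $t$, over these equivalences.

\begin{theorem}\label{thm:collage}
Let
\[
 \mathcal S(X)\defeq\Pi(x,x':X).\,\neg(x=x')\to\two.
\]
Let $f:\two\to\one$ be the unique map, let $s(x,x',n)\defeq x$, and let $t$ be the unique element of $\mathcal S(\one)$.
The type of witnesses that $s$ and $t$ are related at the graph of $f$ is contractible.
However, $\f{Hom}_{\mathcal S}(f;s,t)$ implies $\WEM$, and is therefore empty under $\PA$.
\end{theorem}
\begin{proof}
A witness is a dependent function, and one of its arguments is a proof that two elements of $\one$ are distinct.
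This gives the first claim.

For the second, identify $\f{Gl}_f(p)$ with $p\to\two$, and let $\varphi$ be a section with $\top$-end $s$.
For all $p$, $u:p$, and arguments $x,x',n$, we have
\begin{equation}\label{eq:end}
 \varphi_p(x,x',n)=x(u).
\end{equation}
Indeed, the type of pairs $(p,u)$ is contractible, and for $p\equiv\top$ this is the condition on the end.

Given $q:\Prop$, consider the proposition $p\defeq q+\neg q$.
Let $x:p\to\two$ be $\f{true}$ on the left summand and $\f{false}$ on the right, and let $x'$ be its pointwise negation.
An equality $x=x'$ implies $\neg p$, which is absurd.
So we have $n:\neg(x=x')$, and can put $b\defeq\varphi_p(x,x',n)$.
By~\eqref{eq:end}, $q$ implies $b=\f{true}$, and $\neg q$ implies $b=\f{false}$.
Thus $\neg\neg q$ holds if $b$ is $\f{true}$, and $\neg q$ holds if $b$ is $\f{false}$.
The last claim follows from Lemma~\ref{lem:prop}.
\end{proof}

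\begin{remark}
With several type variables and pointwise collages, the same failure occurs for the simple type $X\to(Z\to E)\to C$.
For $X,Z,E,C$, take the maps $\two\to\one$, $\zero\to\one$, $\id_\zero$ and $\id_\two$.
At the $\top$-end take the first projection.
At the $\bot$-end the argument $Z\to E$ cannot be supplied, so the two ends are vacuously related.
A section is a function $\Pi p.\,(p\to\two)\to\neg\neg p\to\two$ which satisfies the analogue of~\eqref{eq:end}, and it yields $\WEM$ as before.
So Theorem~\ref{thm:equivalent} cannot be proved by turning related arguments into sections.
\end{remark}

\subsection{A function that is not parametric}

Theorem~\ref{thm:collage} rules out one route to relational parametricity.
To rule out all of them, we use the following type in two variables $P$ and $C$:
\[
 \f{KP}(P,C)\defeq\f{isProp}(C)\to\Pi(u:\neg P\to\two).\,
 \Big(\Pi(b:\two).\,\big(\Pi(n:\neg P).\,u(n)=b\big)\to C\Big)\to C.
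\]
It is built from $\Pi$, identity types and the constants $\zero$ and $\two$.
It expresses a form of the Kreisel--Putnam axiom: a Boolean that is defined on a negated proposition merely extends to a total one.

\begin{lemma}\label{lem:kp-wem}
If some $\kappa:\Pi(P,C:\UU).\,\f{KP}(P,C)$ is parametric, then $\WEM$ holds.
\end{lemma}
\begin{proof}
Let $q:\Prop$.
For $P$, take $P_1\defeq q$ and $P_0\defeq\neg q$ with the empty relation.
For $C$, take $C_1\defeq C_0\defeq\one$, related by the constant family $Q\defeq\neg q+\neg\neg q$.
Note that $Q$ is a proposition.
We supply related values for the three arguments of $\kappa$.

The two proofs of $\f{isProp}(\one)$ are related, because this only asks for equalities between elements of $Q$.

Let $u_1$ be constantly $\f{true}$ and $u_0$ constantly $\f{false}$.
They are related, because arguments $n_1:\neg q$ and $n_0:\neg\neg q$ cannot both be given.

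For the third argument, take the unique functions into $\one$.
To relate them, we must prove $Q$ from Booleans $b_1=b_0$ and functions
\[
 w_1:\neg q\to(\f{true}=b_1),\qquad w_0:\neg\neg q\to(\f{false}=b_0).
\]
If $b_1$ is $\f{false}$, then $w_1$ gives $\neg\neg q$.
Otherwise $b_0$ is $\f{true}$, so $w_0$ gives $\neg\neg\neg q$ and hence $\neg q$.

Since $\kappa$ is parametric, its two results are related.
This is a proof of $Q$.
\end{proof}

\begin{lemma}\label{lem:kp-valid}
In the model $\mathcal E$, the type $\Pi(P,C:\UU).\,\f{KP}(P,C)$ is inhabited.
\end{lemma}
\begin{proof}
Let $\Xi$ be the context consisting of $P$, $C$ and the three arguments of $\f{KP}(P,C)$.
Over $\Xi$, the type $C$ is a subobject.
It suffices to show that this subobject contains every map $y(n)\to\Xi$, for then it is all of $\Xi$ and $C$ has a section.
So we pull all data back to a representable $y(n)$.

Let $V\subseteq n$ be the set of points over which $P$ is empty.
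A map $a:m\to n$ belongs to the subobject $\neg P$ of $y(n)$ exactly if $P$ is empty over every composite $m'\to m\to n$.
Every $m'$ has a point, and an element of $P$ over $m'$ restricts to one over that point.
The condition therefore says that the image of $a$ lies in $V$.
Thus $\neg P$ is empty if $V$ is, and is the representable $y(V)$ otherwise.

The type $\two$ is interpreted by a constant presheaf.
By the Yoneda lemma, the map $u:\neg P\to\two$ is therefore constant in either case, say with value $b$.
Applying the third argument to $b$ and to this fact gives a section of $C$ over $y(n)$.
\end{proof}

\begin{theorem}\label{thm:independent}
The axiom $\PA$ does not imply relational parametricity for $\f{KP}$.
In fact, $\PA$ is consistent with the statement that $\Pi(P,C:\UU).\,\f{KP}(P,C)$ is inhabited and has no parametric element.
\end{theorem}
\begin{proof}
In the model of Proposition~\ref{prop:model}, the type is inhabited by Lemma~\ref{lem:kp-valid}.
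It has no parametric element by Lemmas~\ref{lem:kp-wem} and~\ref{lem:prop}.
\end{proof}

\begin{remark}
Lemma~\ref{lem:kp-valid} uses no special property of $\UU$.
Its proof also works in simplicial spaces, where $y(V)$ is a face of a simplex.
Consequently, adding further axioms cannot yield relational parametricity for all dependent types, as long as the resulting theory still has a model in one of these two $\infty$-toposes and refutes $\WEM$.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

The parametricity axiom is equivalent to relational parametricity, and to full completeness, for hereditary Harrop types.
It is strictly weaker than relational parametricity for all types built from $\Pi$, $\Sigma$, identity types and constants, and sections over collages do not compute the relational interpretation of that class.

Two intermediate classes are not covered by our results.
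The first consists of non-dependent types in which a hypothesis returns a constant type or a sum, such as $((X\to X)\to\two)\to\two$.
Their structures do not form a type of algebras, so Lemma~\ref{lem:algebras} does not apply.
The second consists of dependent types without constants, for which the action of goals on pairs of opposite maps has no evident counterpart.
We do not know whether $\PA$ implies relational parametricity for either class.

\begin{thebibliography}{99}

\bibitem{Ab26} C.\,B. Aberl\'e. Coherence from Cayley: a solution to the coherence problem in homotopy type theory (plus one axiom). arXiv:2612.38271, 2026.

\bibitem{Abr} S. Abramsky. Axioms for definability and full completeness. In \emph{Proof, Language, and Interaction}, MIT Press, 2000.

\bibitem{AL} S. Abramsky and M. Lenisa. Linear realizability and full completeness for typed lambda-calculi. \emph{Ann. Pure Appl. Logic} 134, 2005.

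\bibitem{ACKS} T. Altenkirch, Y. Chamoun, A. Kaposi and M. Shulman. Internal parametricity, without an interval. \emph{POPL}, 2024.

\bibitem{Atk} R. Atkey. Syntax for free: representing syntax with binding using parametricity. \emph{TLCA}, 2009.

\bibitem{BCM} J.-P. Bernardy, T. Coquand and G. Moulin. A presheaf model of parametric type theory. \emph{MFPS}, 2015.

\bibitem{BJP} J.-P. Bernardy, P. Jansson and R. Paterson. Proofs for free: parametricity for dependent types. \emph{J. Funct. Programming} 22, 2012.

\bibitem{CH} E. Cavallo and R. Harper. Internal parametricity for cubical type theory. \emph{Log. Methods Comput. Sci.} 17(4), 2021.

\bibitem{Chl} A. Chlipala. Parametric higher-order abstract syntax for mechanized semantics. \emph{ICFP}, 2008.

\bibitem{dJE} T. de Jong and M.\,H. Escard\'o. Examples and counterexamples of injective types. arXiv:2601.12536, 2026.

\bibitem{Esc} M.\,H. Escard\'o. Injective types in univalent mathematics. \emph{Math. Structures Comput. Sci.} 31, 2021.

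\bibitem{Joh} P.\,T. Johnstone. Conditions related to De Morgan's law. In \emph{Applications of Sheaves}, Lecture Notes in Math. 753, 1979.

\bibitem{JT} A. Jung and J. Tiuryn. A new characterization of lambda definability. \emph{TLCA}, 1993.

\bibitem{KP} G. Kreisel and H. Putnam. Eine Unableitbarkeitsbeweismethode f\"ur den intuitionistischen Aussagenkalk\"ul. \emph{Arch. Math. Logik Grundlagenforsch.} 3, 1957.

\bibitem{Lord25} J. Lord. Easy parametricity. Abstract, Workshop on Homotopy Type Theory and Univalent Foundations, 2025.

\bibitem{Lord26} J. Lord. The 2026 paper on the parametricity axiom, cited as ``Lord 2026'' in~\cite{Ab26}.

\bibitem{MNPS} D. Miller, G. Nadathur, F. Pfenning and A. Scedrov. Uniform proofs as a foundation for logic programming. \emph{Ann. Pure Appl. Logic} 51, 1991.

\bibitem{NVD} A. Nuyts, A. Vezzosi and D. Devriese. Parametric quantifiers for dependent type theory. \emph{ICFP}, 2017.

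\bibitem{Plo} G.\,D. Plotkin. Lambda-definability in the full type hierarchy. In \emph{To H.\,B. Curry: Essays on Combinatory Logic, Lambda Calculus and Formalism}, Academic Press, 1980.

\bibitem{Rey} J.\,C. Reynolds. Types, abstraction and parametric polymorphism. \emph{Information Processing 83}, 1983.

\bibitem{RSS} E. Rijke, M. Shulman and B. Spitters. Modalities in homotopy type theory. \emph{Log. Methods Comput. Sci.} 16(1), 2020.

\bibitem{Shu} M. Shulman. All $(\infty,1)$-toposes have strict univalent universes. arXiv:1904.07004, 2019.

\bibitem{HoTT} The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.

\end{thebibliography}

\end{document}
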